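\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Separability of products of subgroups in $3$-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun proved that a finitely generated subgroup of a $3$-manifold group is separable if and only if it is aspiral. We define spirality for pairs of subgroups, and prove that a product $H_1\cdots H_n$ of aspiral subgroups is separable whenever the factors are pairwise uniformly aspiral. As a consequence, a finitely generated $3$-manifold group is double coset separable if and only if it is LERF, and apart from Nil and Sol summands it is then product separable. We also show that Sun's criterion has no algorithmic analogue for two factors. Every non-LERF $3$-manifold group contains finitely generated separable subgroups $H,K$ for which the separability of $HgK$ is undecidable.
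\end{abstract}

\maketitle

\section{Introduction}

A subset of a group $G$ is {\it separable} if it is closed in the profinite topology. The group is {\it LERF} if its finitely generated subgroups are separable. It is {\it double coset separable} if all products of two finitely generated subgroups are separable, and {\it product separable} if all finite products of such subgroups are.

In topology, separability of a subgroup allows one to embed an immersed object in a finite cover. Separability of double cosets controls how two such objects meet there. In this role it enters the proof by Przytycki and Wise that graph manifolds with boundary are virtually special \cite{PW1}.

For single subgroups of $3$-manifold groups the picture is complete. Geometric $3$-manifolds have LERF groups (\cite{Sco}, \cite{Wise}, \cite{Agol}). For the other manifolds, Rubinstein and Wang \cite{RW} and Liu \cite{Liu} found the obstruction to separating a surface subgroup. Sun extended it to all finitely generated subgroups $H$, as a {\it spirality character} on the first homology of an {\it almost fibered surface} $\Phi(H)$. He calls $H$ {\it aspiral} if this character is trivial.

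We say that a $3$-manifold is {\it admissible} if it is compact, orientable, irreducible and $\partial$-irreducible, has nontrivial torus decomposition, and is not a Sol manifold. A piece of the decomposition is {\it toral} if all of its boundary components are tori.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{Sun}}]\label{sun}
Let $M$ be admissible. A finitely generated subgroup of $\pi_1(M)$ is separable if and only if it is aspiral. The group $\pi_1(M)$ is LERF if and only if no two adjacent pieces of $M$ are both toral.
\end{theorem}

Less is known about products. Free groups are product separable by Ribes and Zalesskii \cite{RZ}. So are Kleinian groups, by Minasyan and Mineh \cite{MM}, who treat more generally relatively quasiconvex subgroups of relatively hyperbolic groups. So are the groups of Seifert manifolds with hyperbolic base, by You \cite{You} and Mineh \cite{Min}. In graph manifolds, the double coset of two crossing embedded surfaces is separable \cite[Theorem 1.2]{PW1}. Our first result settles the question for the groups as a whole.

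\begin{theorem}\label{allmanifold}
For a compact orientable $3$-manifold $M$, the following are equivalent.
\begin{enumerate}
\item $\pi_1(M)$ is LERF.
\item $\pi_1(M)$ is double coset separable.
\item $HK$ is separable for all finitely generated separable $H,K<\pi_1(M)$.
\item Membership in $HK$ is decidable for all finitely generated separable $H,K<\pi_1(M)$.
\end{enumerate}
Moreover, $\pi_1(M)$ is product separable if and only if it is LERF and no piece of the sphere-disc decomposition of $M$ is a closed Nil or Sol manifold.
\end{theorem}

This is derived from a theorem on individual products, which holds whether or not the group is LERF. In Section \ref{spirality} we attach to a pair of subgroups $(H,K)$ certain {\it flat paths} in the Bass--Serre tree. Roughly, these are the paths along which $H$ and $K$ run parallel, so that one can measure the displacement of $K$ from $H$. Each flat path multiplies the displacement by a rational number, its {\it dilation}. The pair is {\it aspiral} if only finitely many dilations occur. It is {\it uniformly aspiral} if only finitely many occur for all the pairs $(H,gKg^{-1})$ together. The pair $(H,1)$ is aspiral exactly when $H$ is aspiral in the sense of Sun.

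\begin{theorem}\label{main}
Let $M$ be admissible, and let $H_1,\dots,H_n<\pi_1(M)$ be finitely generated aspiral subgroups.
\begin{enumerate}
\item If the pair $(H_1,H_2)$ is aspiral, then $H_1H_2$ is separable.
\item If $(H_i,H_j)$ is uniformly aspiral for all $i<j$, then $H_1g_1H_2g_2\cdots H_ng_n$ is separable for all $g_1,\dots,g_n\in\pi_1(M)$.
\end{enumerate}
\end{theorem}

The case $n=1$ is the implication ``aspirality implies separability'' of Theorem \ref{sun}. For larger $n$, only conditions on pairs are needed, and they are often automatic. The following corollary contains the theorem of Przytycki and Wise quoted above.

\begin{corollary}\label{auto}
Let $M$ be admissible and let $H_1,\dots,H_n<\pi_1(M)$ be finitely generated and separable. Suppose that each $H_i$, with at most one exception, satisfies one of the following.
\begin{enumerate}
\item $H_i$ is cyclic, or is conjugate into the group of a piece.
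\item $M$ is a graph manifold, and $H_i$ is one-ended or is the group of a properly immersed $\pi_1$-injective compact surface.
\end{enumerate}
Then $H_1g_1\cdots H_ng_n$ is separable for all $g_1,\dots,g_n\in\pi_1(M)$.
\end{corollary}

One would like to have a test for double cosets that is necessary, sufficient and computable, as the spirality character is for subgroups. We do not claim that the conditions of Theorem \ref{main} are necessary. The next theorem shows that they cannot be dropped, and that no such test exists in any non-LERF case.

\begin{theorem}\label{negative}
Let $M$ be admissible and suppose that $\pi_1(M)$ is not LERF. Then there are finitely generated separable subgroups $H,K<\pi_1(M)$ such that:
\begin{enumerate}
\item membership in $HK$ is undecidable, and in particular $HK$ is not separable;
\item no algorithm decides, given $g\in\pi_1(M)$, whether $HgK$ is separable.
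\end{enumerate}
\end{theorem}

Membership in subgroups of $3$-manifold groups is decidable \cite{FW}. Kazachkov \cite{Kaz} recently constructed an undecidable double coset in the right-angled Artin group of the path on four vertices, and this group embeds in all graph manifold groups \cite{NW}. He encodes a counter machine by pairs of arithmetic progressions. We use an encoding of the same kind, which goes back to Minsky \cite{Mins} and Conway \cite{Con}. The new points in Theorem \ref{negative} are that both factors are separable, that the pieces may be hyperbolic, and part (2).

\bigskip

We outline the proof of Theorem \ref{main}. We approximate $\pi_1(M)$ by virtually free quotients, in which products are separable by \cite{RZ}. Aspirality of the $H_i$ lets us do so without folding their graphs of groups. A relation $h_1\cdots h_n=g$ in such a quotient gives a polygon in a tree. We cut it into bigons and polygons lying in a single piece. Each part imposes a condition on finitely many elements of torus groups, and we show that the set of solutions is a finite union of cosets. For a polygon in a piece this comes from hyperbolic geometry or from Parikh's theorem. For a bigon it is a statement about finitely many partial affine maps of $\Z$, whose slopes are the dilations. Finally, a system of linear conditions that is solvable modulo every integer is solvable.

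Section \ref{pre} collects background, and Section \ref{spirality} defines the spirality of a pair. Section \ref{pieces} deals with a single piece. Theorem \ref{main} and Corollary \ref{auto} are proved in Section \ref{positive}, Theorem \ref{negative} in Section \ref{machines}, and Theorem \ref{allmanifold} in Section \ref{all}.

\section{Preliminary}\label{pre}

\subsection{Separability}

We use the following known results.

\begin{theorem}\label{known}
\begin{enumerate}
\item These groups are product separable: free groups $F$ \cite{RZ}, the groups $F\times\Z$ \cite{You}, finitely generated Kleinian groups \cite[Theorem 2.2]{MM}, and the groups of Seifert manifolds with hyperbolic base orbifold \cite[Corollary 1.2]{Min}.
\item Product separability and double coset separability pass to subgroups, to finite extensions, and to free products \cite{Cou}.
\item Virtually polycyclic groups are double coset separable, but the integral Heisenberg group is not product separable \cite{LW}.
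\end{enumerate}
\end{theorem}

A product of cosets of subgroups is a translate of a product of conjugates of these subgroups, so Theorem \ref{known} applies to it. In a finitely presented group, a separable product of finitely generated subgroups has decidable membership: one enumerates its elements and the finite quotients simultaneously.

\subsection{$3$-manifold topology}\label{topology}

See \cite{AFW} and \cite[Section 2]{Sun} for the facts recalled here. Let $M$ be admissible, $G=\pi_1(M)$, and let $T$ be the Bass--Serre tree of the torus decomposition. For a subgroup $H$ and a vertex or edge $o$, we write $H_o$ for the stabilizer of $o$ in $H$. The edge groups $G_e\cong\Z^2$ are often written additively.

A {\it core} of $H$ is an $H$-invariant subtree $S$ with $H\backslash S$ finite. If $H$ is finitely generated, then every finite subset of $T$ lies in a core, and all $H_v$ are finitely generated.

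By Theorem \ref{sun}, finitely generated subgroups of vertex groups are separable in $G$. Hence every finite index subgroup of $G_v$ contains $N_v$ for some finite index normal subgroup $N\lhd G$. In particular $M$ has a finite regular cover which is {\it standard}, meaning that each Seifert piece is a product $\Sigma\times S^1$ with $\Sigma$ orientable and $\chi(\Sigma)<0$. Finite covers of a standard manifold are standard and have the same tree.

Let $M$ be standard. If $v$ is a Seifert vertex, then $G_v=\Gamma_v\times Z_v$, where $Z_v=\langle f_v\rangle$ is generated by the fiber. We realize the free group $\Gamma_v$ as a lattice acting on $\mathbb H^2$. Otherwise $v$ is hyperbolic. Then $\Gamma_v=G_v$ is a geometrically finite Kleinian group whose maximal parabolic subgroups have rank two, and we put $Z_v=1$.

A {\it cusp} is a parabolic fixed point of $\Gamma_v$. The edges at $v$ correspond to distinct cusps, and $G_e$ is the stabilizer in $G_v$ of the cusp of $e$. So $G_e\cap G_{e'}=Z_v$ for distinct edges $e,e'$ at $v$. Also $Z_v\cap Z_w=1$ for adjacent vertices $v,w$.

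For hyperbolic $v$, a {\it fiber group} is the finitely generated kernel of a surjection $\phi:G_v\to\Z$. Such a $\phi$ is nonzero on each $G_e$. A {\it virtual fiber group} contains, with finite index, a fiber group of a finite index subgroup of $G_v$. Virtual fiber groups occur only in toral pieces, and every other finitely generated subgroup of $\Gamma_v$ is geometrically finite.

A map of graphs of groups is an {\it immersion} if it is injective on vertex groups, each edge group is the full stabilizer of its image edge in the vertex groups at both ends, and distinct edges at a vertex go to distinct orbits of the vertex group. An immersion is $\pi_1$-injective and induces an embedding of Bass--Serre trees \cite{Bass}.

\subsection{Geometrically finite subgroups}

Let $\Gamma=\Gamma_v$. Fix an invariant family of open horoballs $\mathcal H_p$ at the cusps $p$, with disjoint closures, and a point $*$ outside them. To {\it put $p$ at infinity} means to use an upper half-space model in which $\mathcal H_p$ is the region above height $1$. The stabilizer of $p$ then acts by translations.

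Let $A<\Gamma$ be geometrically finite. An {\it $A$-set} is a finite union $Q$ of $A$-orbits, each consisting of cusps or of points of $\Gamma*$. Let $W(Q)$ be the union of the geodesics joining points of $Q$. There is a compact set $\mathcal K$ with
\begin{equation}\label{gf}
W(Q)\setminus\textstyle\bigcup_p\mathcal H_p\subset A\mathcal K .
\end{equation}
For $Q=A*$ this is the relative quasiconvexity of $A$ \cite{Hru}. The general case follows because quadrilaterals are thin.

\begin{lemma}\label{geometry}
Let $A,B<\Gamma$ be geometrically finite, let $Q$ be an $A$-set and $Q'$ a $B$-set. Put a cusp $p$ at infinity, and let $P$ be its stabilizer.
\begin{enumerate}
\item $W(Q)$ meets only finitely many $A$-orbits of horoballs.
\item The vertical projection of $Q\setminus\{p\}$ lies within bounded distance of an orbit of $A\cap P$.
\item There are only finitely many double cosets $A\gamma B$ with $|Q\cap\gamma Q'|\geq2$.
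\item For each $\gamma\in\Gamma$, the set $P\cap A\gamma B$ is a finite union of cosets of $(A\cap P)+(B\cap P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A geodesic in $W(Q)$ that meets a horoball also meets its boundary, and $\mathcal K$ meets only finitely many closed horoballs. This gives (1).

For (2), add $Ap$ to $Q$. The geodesic from a point of $Q\setminus\{p\}$ to $p$ crosses $\partial\mathcal H_p$ in some $a\mathcal K$. There are finitely many possibilities for $a^{-1}p$, so $a$ lies in one of finitely many cosets of $A\cap P$.

In (3), the geodesic between two common points contains a point outside the horoballs. So $A\mathcal K\cap\gamma B\mathcal K'\neq\emptyset$ for a compact set $\mathcal K'$ given by (\ref{gf}) for $Q'$. Now use proper discontinuity.

For (4), if $x=a\gamma b\in P$, then $x$ translates $b^{-1}*$ to $a\gamma*$. By (2), $x$ is within bounded distance of $(A\cap P)+(B\cap P)$.
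\end{proof}

The next lemma is a form of the Klein--Maskit combination theorem; compare \cite{MP}.

\begin{lemma}\label{combination}
Let $A<\Gamma$ be geometrically finite, and let $p_1,\dots,p_r$ be cusps in distinct $A$-orbits, with stabilizers $P_i$. There is $q\geq1$ such that the following holds for all subgroups $B_i$ with $A\cap P_i\leq B_i\leq(A\cap P_i)+qP_i$. The group $A'=\langle A,B_1,\dots,B_r\rangle$ is the amalgam of $A$ with the $B_i$ along the $A\cap P_i$. Moreover $A'\cap P_i=B_i$, and the $p_i$ lie in distinct $A'$-orbits.
\end{lemma}

\begin{proof}
Let $d_p$ be the Euclidean distance on the other cusps when $p$ is put at infinity. An inversion shows that $d_p(x,p')\,d_{p'}(x,p)\leq1$ for distinct cusps $x,p,p'$. Suppose that $z_0,\dots,z_s$ are cusps with consecutive terms distinct, and that $d_{z_j}(z_{j-1},z_{j+1})>2$ for $0<j<s$. By induction on $j\geq1$ we get $z_j\neq z_0$ and $d_{z_j}(z_0,z_{j-1})<1$.

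Let $Q=\bigcup Ap_i$. By Lemma \ref{geometry} (2), if $q$ is sufficiently divisible, then $d_{p_i}(x,bx')>2$ for all $x,x'\in Q\setminus\{p_i\}$ and $b\in B_i\setminus A$. Send each vertex $gB_i$ of the tree of the abstract amalgam to the cusp $gp_i$. The vertices of this kind along a geodesic give a sequence as above, so the map is injective. Hence an element of the amalgam taking $p_i$ to $p_j$ has $i=j$ and lies in $B_i$. All the claims follow.
\end{proof}

\subsection{Linear sets}

An {\it abelian space} $X$ is a finite disjoint union of finitely generated free abelian groups. Let $\widehat X$ be the union of their profinite completions, and let bars denote closures in $\widehat X$. A subset of $X$ is {\it linear} if it is a finite union of cosets of subgroups.

Linear sets are preserved by finite unions, intersections and products, and by images and preimages under affine maps. Since $\otimes\widehat\Z$ is exact, these operations commute with closure, and $\ol J\cap X=J$ for linear $J$.

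A sequence $J_1\supset J_2\supset\cdots\supset J_\infty$ of subsets of $X$ is {\it good} if $J_\infty$ is linear and $\bigcap_{m<\infty}\ol{J_m}=\ol{J_\infty}$. By the previous paragraph and compactness, termwise finite unions, intersections, products and affine images of good sequences are good.

\begin{lemma}\label{transitive}
Let $E$ be a linear equivalence relation on $X$. Let $R_1\supset R_2\supset\cdots$ be symmetric relations with $\bigcap\ol{R_m}\subset\ol E$, and let $R_m^*$ be the equivalence relation generated by $R_m$. Then $\bigcap\ol{R_m^*}\subset\ol E$.
\end{lemma}

\begin{proof}
Composition of linear relations commutes with closure, so $\ol E$ is a closed equivalence relation. Thus $\mathcal Q=\widehat X/\ol E$ is compact and Hausdorff. We show that it is totally disconnected, by induction on the largest rank $d$ of a component of $X$. The case $d=0$ is clear.

Write $E$ as a union of cosets $C_j$. Let $X'$ be the disjoint union of those projections $\mathrm{pr}_2(C_j)$ that have infinite index in their component of $X$. These have rank less than $d$, and $E$ pulls back to a linear equivalence relation on $X'$. By induction, the image $\mathcal Q'$ of $\widehat{X'}$ in $\mathcal Q$ is closed and totally disconnected.

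Let $O\subset\widehat X$ be a compact open set lying over $\mathcal Q\setminus\mathcal Q'$. Its saturation is the union of the sets $\mathrm{pr}_2(\ol{C_j}\cap\mathrm{pr}_1^{-1}O)$. Only those $j$ contribute for which $\mathrm{pr}_2(C_j)$ has finite index, and for them $\mathrm{pr}_2:\ol{C_j}\to\widehat X$ is an open map. So the image of $O$ in $\mathcal Q$ is open and closed. Hence every point outside $\mathcal Q'$ is a connected component, and $\mathcal Q$ is totally disconnected.

Now let $(x,y)\notin\ol E$. There is a saturated open and closed set $U$ containing $x$ but not $y$. By compactness $U\times(\widehat X\setminus U)$ misses some $R_m$. Then this neighborhood of $(x,y)$ also misses $R_m^*$.
\end{proof}

\section{Spirality of a pair of subgroups}\label{spirality}

Throughout this section $H$ and $K$ are finitely generated subgroups of $G=\pi_1(M)$. We assume that $M$ is standard, except at the end of Section \ref{dilation}.

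\subsection{Flat paths and their dilations}\label{dilation}

\begin{definition}
A vertex $v$ of $T$ is {\it flat} for $(H,K)$ in either of two cases.
\begin{enumerate}
\item $v$ is Seifert and $H_vK_v\cap Z_v=1$.
\item $v$ is hyperbolic, and one of $H_v,K_v$ is a virtual fiber group containing a finite index subgroup of the other.
\end{enumerate}
An edge $e$ is {\it flat} if both endpoints are flat and $H_e+K_e\cong\Z$.
\end{definition}

For a flat edge $e$, let $\chi_e:G_e\to\Z$ be a surjection that kills $H_e+K_e$. It is unique up to sign. For an endpoint $v$ of $e$ we define a {\it weight} $\omega(v,e)\in\Q_+$.
\begin{itemize}
\item If $v$ is Seifert, then $\omega(v,e)=|\chi_e(f_v)|$.
\item If $v$ is hyperbolic, let $\phi_v$ be a map from a finite index subgroup of $G_v$ onto $\Z$ that defines the virtual fiber. We require $\chi_e=\pm\omega(v,e)\phi_v$ wherever both are defined. For a fiber group we always take $\phi_v$ to be defined on all of $G_v$.
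\end{itemize}

\begin{definition}
A {\it flat path} is a sequence $e_0,\dots,e_r$ of flat edges in which $e_{j-1}$ and $e_j$ share a vertex $v_j$. Its {\it dilation} is
$$\prod_{j=1}^r\frac{\omega(v_j,e_{j-1})}{\omega(v_j,e_j)}.$$
Let $D(H,K)\subset\Q_+$ be the set of all dilations. The pair $(H,K)$ is {\it aspiral} if $D(H,K)$ is finite, and {\it uniformly aspiral} if $\bigcup_{g\in G}D(H,gKg^{-1})$ is finite.
\end{definition}

The word dilation is borrowed from the case of one surface in a graph manifold \cite{HN}. The dilation does not depend on the choice of the $\phi_v$. Backtracks cancel, so it suffices to consider geodesic paths. The weights can be chosen invariant under $H\cap K$, since an element of a virtual fiber group preserves $\phi_v$ up to sign. So the dilation of a path is determined by its image in $(H\cap K)\backslash T$.

Flatness and dilations do not change if $H$ and $K$ are replaced by finite index subgroups. Here we use that $hk=z\in Z_v$ implies $h^jk^j=z^j$. If $G$ is also replaced by a finite index subgroup, each $\chi_e$ is divided by a bounded integer, so dilations change by factors from a finite set.

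For a general admissible $M$, we may therefore take any standard regular cover, with group $G_0$, and define both notions using $H\cap G_0$ and $K\cap G_0$. In the uniform condition $g$ still ranges over $G$.

\subsection{Comparison with the spirality character}

Call an edge $e$ an {\it $H$-cylinder} if $H_e\cong\Z$ and $H_e\cap Z_v=1$ for both endpoints $v$. If $e$ is flat for $(H,K)$, then it is an $H$-cylinder unless $H_e=1$.

\begin{lemma}\label{cylinders}
Let $S$ be a core of $H$. Every $H$-cylinder has an endpoint in $S$, and there are finitely many $H$-orbits of $H$-cylinders.
\end{lemma}

\begin{proof}
The group $H_e$ fixes the path from $e$ to $S$. If $e$ has no endpoint in $S$, then $H_e$ fixes two edges at an endpoint $v$ of $e$, so $H_e\leq Z_v$. This proves the first claim. The cylinders at a vertex $v\in S$ correspond to parabolic fixed points of the image of $H_v$ in $\Gamma_v$, and these form finitely many orbits.
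\end{proof}

\begin{lemma}\label{comparison}
The following are equivalent: $H$ is aspiral in the sense of \cite{Sun}; the pair $(H,1)$ is aspiral; every flat path of $(H,1)$ whose first and last edges lie in the same $H$-orbit has dilation $1$.
\end{lemma}

\begin{proof}
There are finitely many orbits of flat edges. So the third condition implies the second. The converse follows by iterating a path.

The orbits of flat edges are the circles along which the pieces of $\Phi(H)$ are glued. Let $k_e=[\ker\chi_e:H_e]$. For an arc $\delta$ crossing the piece at $v$ from $e$ to $e'$, the number $s_\delta$ of \cite[Section 3.2]{Sun} is a ratio of two integers attached to $e$ and $e'$. In the Seifert case the integer attached to $e$ is the intersection number of a generator of $H_e$ with $f_v$. In the hyperbolic case it is the index in $G_e$ of the subgroup generated by $H_e$ and an element on which $\phi_v=1$, for a suitable $\phi_v$. In both cases it equals $k_e\,\omega(v,e)$. The factors $k_e$ cancel around a closed curve, so the value of the spirality character on the curve is its dilation.
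\end{proof}

\begin{proposition}\label{criteria}
Let $H$ and $K$ be aspiral, with cores $S$ and $S'$.
\begin{enumerate}
\item If $(H\cap K)\backslash(S\cap S')$ is a finite tree, then $(H,K)$ is aspiral.
\item If $H$ satisfies (1) or (2) of Corollary \ref{auto}, then $(H,K)$ is uniformly aspiral.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{cylinders}, the flat paths with two edges, for all pairs $(H,gKg^{-1})$, have finitely many dilations. So it suffices to cut every flat geodesic into boundedly many subpaths whose dilations lie in a fixed finite set. A flat path with $H_e=1$ on all its edges is flat for $(1,gKg^{-1})$, so its dilation lies in the finite set $D(1,K)$. The same holds with the roles of the two subgroups exchanged.

The edges of a flat geodesic that lie in $S$ form a subpath. At most two further edges touch $S$, and all the others have $H_e=1$ by Lemma \ref{cylinders}. The same is true for $S'$. So in (1) it remains to consider paths in $S\cap S'$. Their dilations are determined by the end edges of their images in a finite tree.

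In (2) it remains to consider paths in $S$. If $H$ fixes a vertex, take $S$ to be that vertex. If $H$ is cyclic and fixes no vertex, all $H_e$ are trivial. In the other cases we can choose $S$ with $H_e\neq1$ for all its edges. For one-ended $H$ take the minimal subtree. For a surface, homotope it to meet the tori in essential circles, and take the subtree crossed by its universal cover. As all vertices are Seifert, a flat path in $S$ is then flat for $(H,1)$.
\end{proof}

\section{Products in hyperbolic and Seifert pieces}\label{pieces}

Let $v$ be a vertex for a standard manifold, and let $e_1,\dots,e_k$ be edges at $v$, not necessarily distinct. Let $C_i=A_ig_i\subset G_v$ be cosets of finitely generated subgroups. We assume that any $A_i$ which is a virtual fiber group is a fiber group. Let $N_1\geq N_2\geq\cdots$ be a cofinal sequence of finite index normal subgroups of $G_v$, and put $N_\infty=1$.

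\begin{proposition}\label{local}
The sets
$$J_m=\{x\in G_{e_1}\times\cdots\times G_{e_k}\ :\ C_1x_1\cdots C_kx_k\cap N_m\neq\emptyset\},\qquad 1\leq m\leq\infty,$$
form a good sequence.
\end{proposition}

\begin{proof}
Suppose that a coset $\prod y_iP_i'$, with $P_i'$ of finite index in $G_{e_i}$, misses $J_\infty$. Then $C_1y_1P_1'\cdots C_ky_kP_k'$ does not contain $1$. It is separable by Theorem \ref{known}, so it misses some $N_m$, and the coset misses $J_m$. Hence $\bigcap\ol{J_m}=\ol{J_\infty}$. It remains to show that $J=J_\infty$ is linear.

\medskip
\textbf{Case I. $v$ is Seifert.} Consider
$$J'=\{(z,x)\in Z_v\times\textstyle\prod G_{e_i}\ :\ z\in C_1x_1\cdots C_kx_k\}.$$
The pairs $(c_1x_1\cdots c_kx_k,\,x)$ with $c_i\in C_i$ form a product of cosets of finitely generated subgroups in $\Gamma_v\times Z_v\times\prod G_{e_i}$. This set is the image of a regular language. The words of this language with trivial image in the free group $\Gamma_v$ form a context-free language, whose image is $J'$. By Parikh's theorem \cite{Par}, $J'$ is a finite union of sets $a+\mathbb Nb_1+\dots+\mathbb Nb_r$.

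Product separability of $G_v$ shows that $J'$ is closed in the profinite topology. So we may replace $\mathbb N$ by $\Z$ in these sets. Thus $J'$ is linear, and so is $J$.

\medskip
\textbf{Case II. Some $A_i$ is a fiber group $\ker\phi$.} Then $x\in J$ if and only if $0\in\sum\phi(C_i)+\sum\phi(x_i)$, which is a linear condition.

\medskip
\textbf{Case III. $v$ is hyperbolic and all $A_i$ are geometrically finite.} We prove a slightly more general claim. Let each $p_i$ be a cusp or the point $*$, and let $x_i$ range over its stabilizer $P_i$. We use induction on $k$, and for fixed $k$ on the number of cusps among the $p_i$. The claim is clear if $k=1$ or if there are no cusps. So, after a cyclic permutation, let $p_k$ be a cusp, and put it at infinity. It suffices to cover $J$ by finitely many linear subsets of $J$.

Take a solution $c_1x_1\cdots c_kx_k=1$. Put $w_i=c_1x_1\cdots c_ix_i$ and $q_i=w_ip_i$, with $w_0=1$ and $p_0=p_k$. The geodesics $[q_{i-1},q_i]$, some possibly degenerate, form a polygon with $q_0=q_k=p_k$. Its $i$-th side has endpoints in $w_{i-1}Q_i$, where $Q_i=A_ip_{i-1}\cup A_ig_ip_i$. There are three possibilities.

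(a) For some $1<j<k$, the $j$-th side meets $\mathcal H_{p_k}$ or has $p_k$ as an endpoint. By Lemma \ref{geometry} (1), $w_{j-1}^{-1}p_k=adp_k$, with $a\in A_j$ and $d$ in a finite set independent of the solution. Then $y=w_{j-1}ad$ lies in $P_k$, and
$$1\in C_1x_1\cdots C_{j-1}x_{j-1}(A_jd)y^{-1},\qquad 1\in(d^{-1}C_j)x_j\cdots C_k(x_ky).$$
Conversely, these two conditions imply $x\in J$. Each has fewer than $k$ factors. So for each $j$ and $d$ they define a linear subset of $J$.

(b) $k=2$ and $q_1=p_2$. Then $c_1p_1=p_2$ and $c_2p_2=p_1$. These equations confine $c_1$ and $c_2$ to cosets of parabolic subgroups, and the relation becomes a linear equation in $P_2$.

(c) Neither (a) nor (b) holds. Then $q_1$ and $q_{k-1}$ differ from $p_k$, and they are joined by $k-2$ sides that stay at height at most $1$. Each such side has a vertical projection of diameter at most $2$. Now
$$q_1=c_1p_1,\qquad q_{k-1}=x_k^{-1}c_k^{-1}p_{k-1}.$$
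By Lemma \ref{geometry} (2), $x_k$ is within bounded distance of $\Lambda=(A_1\cap P_k)+(g_k^{-1}A_kg_k\cap P_k)$. So it lies in one of finitely many cosets $z+\Lambda$. The set $J$ is invariant under adding elements of $\Lambda$ to $x_k$. The solutions with $x_k=z$ form a linear set by induction, as one sees by replacing $C_k$ by $C_kz$ and $p_k$ by $*$. Hence the solutions with $x_k\in z+\Lambda$ form a linear set.
\end{proof}

\section{Aspirality implies separability}\label{positive}

In this section we prove Theorem \ref{main}. We first make a reduction. Let $G_0\lhd G$ have finite index. Then $H_1H_2$ is a finite union of two-sided translates of $(H_1\cap G_0)(H_2\cap G_0)$. Likewise $H_1g_1\cdots H_ng_n$ is a finite union of translates of products of conjugates of the $H_i\cap G_0$. The hypotheses of the theorem pass to these subgroups.

Each $H_i$ has only finitely many orbits of vertices with virtual fiber stabilizer, since these vertices lie in every core. Choosing $G_0$ small enough, we may therefore assume the following throughout this section: {\it $M$ is standard, all $g_i=1$, and every $(H_i)_v$ that is a virtual fiber group is a fiber group.}

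\subsection{Virtually free quotients}

For $N\lhd G$ of finite index, let $\wt N$ be the subgroup generated by all the $N_v$. It is normal, $\wt N\cap G_v=N_v$, and $\wt N\backslash T$ is a tree. The group $G/\wt N$ acts on this tree cocompactly with finite stabilizers, so it is virtually free. By Theorem \ref{known}, the set $H_1\cdots H_n\wt N$ is separable in $G$.

The next proposition says that the graph of groups of an aspiral subgroup is almost unchanged in suitable quotients $G/\wt N$. The proof follows the scheme of the semi-cover construction in \cite[Sections 5 and 6]{Sun}.

\begin{proposition}\label{thicken}
Let $H$ be one of the $H_i$, let $S$ be a core of $H$ with at least one edge, and let $N\lhd G$ have finite index. There is a finite index subgroup $N'\lhd G$ with the following property. If $g\in H\wt{N'}$ and $v,gv$ are vertices of $S$, then $g\in HN_v$.
\end{proposition}

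\begin{proof}
In this proof, flat means flat for $(H,1)$. All choices are made for orbit representatives in $S$ and extended $H$-equivariantly. We define $\chi_e$ whenever $H_e\cong\Z$, and $\omega(v,e)$ whenever in addition $v$ is flat, by the formulas of Section \ref{dilation}.

By Lemma \ref{comparison}, there are $H$-invariant numbers $\mu_v\in\Q_+$ for the flat vertices, and $\mu_e\in\Q_+$ for the edges with $H_e\cong\Z$, such that $\mu_e=\omega(v,e)\mu_v$ whenever the weight is defined. Let $d$ be a sufficiently divisible positive integer.

\medskip
\textbf{Step I. Edge groups.} We define a finite index subgroup $H_e'\leq G_e$ containing $H_e$.
\begin{itemize}
\item If $H_e$ has rank $2$, put $H'_e=H_e$.
\item If $H_e$ has rank $1$, put $H_e'=H_e+\Z d\xi$, where $\xi\in G_e\otimes\Q$ has $\chi_e(\xi)=\mu_e$.
\item If $H_e=1$, put $H'_e=\Z d\xi_1+\Z d\xi_2$. Here $\xi_1,\xi_2$ is a basis of $G_e\otimes\Q$ that includes $\mu_vf_v$ for each Seifert endpoint $v$. Such endpoints are flat.
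\end{itemize}
In the rank $1$ case, if $v$ is a flat Seifert endpoint, then $\xi\mp\mu_vf_v\in H_e\otimes\Q$. So $H'_e=H_e+\Z d\mu_vf_v$.

\medskip
\textbf{Step II. Vertex groups.} We find a finitely generated group $A_v$ with $H_v\leq A_v\leq H_vN_v$ such that $A_v\cap G_e=H'_e$ for all edges $e\subset S$ at $v$, and such that edges of $S$ in distinct $H_v$-orbits at $v$ lie in distinct $A_v$-orbits. Let $e_1,\dots,e_r$ represent these $H_v$-orbits.

If $H_v=\ker\phi_v$ is a fiber group, take $A_v=\phi_v^{-1}(d\mu_v\Z)$. Then $A_v\cap G_e=\chi_e^{-1}(d\mu_e\Z)=H'_e$. No orbits are merged, because $d\mu_v\in\phi_v(G_e)$.

If $v$ is hyperbolic and $H_v$ is geometrically finite, take $A_v=\langle H_v,H'_{e_1},\dots,H'_{e_r}\rangle$ and apply Lemma \ref{combination}.

If $v$ is Seifert, take the group given by the same formula. Put $Z'=\Z d\mu_vf_v$ if $v$ is flat, and $Z'=H_v\cap Z_v$ otherwise. By Step I, $H'_e\cap Z_v=Z'$ for every edge $e\subset S$ at $v$. So $H_vZ'/Z'$ and the $H'_{e_j}/Z'$ embed in $\Gamma_v$. Their amalgam maps onto $A_v/Z'$, and it embeds in $\Gamma_v$ by Lemma \ref{combination}. Hence $A_v\cap Z_v=Z'$, and the required properties follow from the same lemma.

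In each case $A_v\leq H_vN_v$, since $d$ is sufficiently divisible.

\medskip
\textbf{Step III.} The sets $A_v$ and $A_vG_e$ are separable in $G_v$. So there is a finite index subgroup $N'\lhd G$, contained in $N$, such that $N'_e\leq H'_e$ and the groups $H'_v=A_vN'_v$ still have the properties in Step II.

The finite groups $H'_o/N'_o$ form a graph of groups over $H\backslash S$. It immerses in the graph of groups of $G/\wt{N'}$. Hence its fundamental group is a subgroup $H'\leq G/\wt{N'}$, which contains the image of $H$. This subgroup preserves a subtree that contains the image of $S$, with quotient $H\backslash S$ and with vertex stabilizers $H'_v/N'_v$.

Let $g$ and $v$ be as in the statement. The image of $g$ lies in $H'$, so $gv=hv$ for some $h\in H$. Then $h^{-1}g\in G_v$ maps into $H'_v/N'_v$. Therefore $h^{-1}g\in H_vN_v$.
\end{proof}

\subsection{Polygons}\label{polygons}

Fix a core $S_i$ of each $H_i$, with at least one edge. Choose a cofinal decreasing sequence of finite index subgroups $N_m\lhd G$ such that Proposition \ref{thicken} holds for $N=N_m$, $N'=N_{m+1}$ and all $(H_i,S_i)$. Put $N_\infty=1$ and $T_m=\wt N_m\backslash T$.

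Fix a set $\mathcal E$ of representatives for the $G$-orbits of edges. In each $H_i$-orbit of edges of $S_i$, choose an edge and write it as $a\eps$, with $a\in G$ and $\eps\in\mathcal E$. We call the finitely many pairs $(a,\eps)$ the {\it ports} of $H_i$.

A {\it polygon} is a cyclic sequence $\mathbf C=(C_1,\dots,C_k)$, $k\geq2$, of cosets $C_j=a_j^{-1}H_{i_j}b_j$. Here the indices $i_j$ are distinct, and $(a_j,\eps_{j-1})$ and $(b_j,\eps_j)$ are ports of $H_{i_j}$, with $\eps_0=\eps_k$. Put
$$J_m(\mathbf C)=\{x\in\textstyle\prod G_{\eps_j}\ :\ c_1x_1\cdots c_kx_k\in\wt N_m\text{ for some }c_j\in C_j\}.$$
A solution is {\it local} if there are endpoints $v_j$ of $\eps_j$, with $v_0=v_k$, such that $c_jv_j=v_{j-1}$ in $T_m$ for all $j$. Let $J^{\rm loc}_m(\mathbf C)$ be the set of $x$ that have a local solution.

\begin{lemma}\label{localgood}
The sequence $J_m^{\rm loc}(\mathbf C)$ is good.
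\end{lemma}

\begin{proof}
We may fix the endpoints $v_j$. Let $C'_j=\{c\in C_j: cv_j=v_{j-1}\text{ in }T\}$. This set is empty or is a coset of a conjugate of a vertex group of $H_{i_j}$.

Take a local solution at level $m+1$. Then $c_jn_jv_j=v_{j-1}$ in $T$ for some $n_j\in\wt N_{m+1}$. The element $a_jc_jn_jb_j^{-1}$ lies in $H_{i_j}\wt N_{m+1}$ and takes $b_jv_j$ to $a_jv_{j-1}$. Both of these vertices lie in $S_{i_j}$. By Proposition \ref{thicken}, $c_j$ is congruent modulo $N_m$ to some $c'_j\in C'_j$. The element $c'_1x_1\cdots c'_kx_k$ fixes $v_0$, so it lies in $(N_m)_{v_0}$.

Choose $u_j\in G$ with $u_jv_j=v_0$ and $u_0=u_k=1$. Then the cosets $u_{j-1}C'_ju_j^{-1}$ and the elements $u_jx_ju_j^{-1}$ lie in $G_{v_0}$. We have shown that, after this change of variables, the local solution set at level $m+1$ lies in the set $J_m$ of Proposition \ref{local}. The sets at level $\infty$ agree, so the lemma follows.
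\end{proof}

Identify the edges of $T_m$ with their midpoints. Given a solution at level $m$, put $w_j=c_1x_1\cdots c_jx_j$. The {\it corners} are the points $q_j=w_j\eps_j\in T_m$, and the $j$-th {\it side} is the geodesic $[q_{j-1},q_j]$. This side lies in the image of the subtree $w_{j-1}a_j^{-1}S_{i_j}$.

So if an edge $\eta$ lies on the $j$-th side, there are a port $(d,\eps)$ of $H_{i_j}$ and a factorization
\begin{equation}\label{cut}
c_j=c_j'c_j'',\qquad c_j'\in a_j^{-1}H_{i_j}d,\qquad c_j''\in d^{-1}H_{i_j}b_j,\qquad \eta=w_{j-1}c_j'\eps.
\end{equation}
Suppose that $\eta$ lies on sides $j<l$, and factor both $c_j$ and $c_l$ in this way. Then $c_j''x_j\cdots x_{l-1}c_l'$ fixes $\eps$ in $T_m$, so it is congruent modulo $\wt N_m$ to some $y\in G_\eps$. The relation splits into
$$c_j''x_j\cdots x_{l-1}c_l'\,y^{-1}\in\wt N_m,\qquad c_1x_1\cdots c_j'\,y\,c_l''x_l\cdots c_kx_k\in\wt N_m.$$
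These are solutions for two new polygons. Conversely, any solutions for these two polygons with the same $y$ combine to a solution for $\mathbf C$. We call this operation {\it cutting along $\eta$}.

\subsection{Bigons}\label{bigons}

Let $H=H_i$ and $K=H_j$ with $i\neq j$, and let $S,S'$ be their cores. We form a graph $\mathcal X$. Its cells are the pairs $(o,g)$, with $g\in G$ and $o$ a cell of $S\cap gS'$, modulo $(o,g)\sim(ho,hgk)$ for $h\in H$ and $k\in K$. The cells with second coordinate in $HgK$ form a copy of $(H\cap gKg^{-1})\backslash(S\cap gS')$. So the components of $\mathcal X$ correspond to the double cosets $HgK$ with $S\cap gS'\neq\emptyset$.

Let $\Omega$ be the disjoint union of copies of $G_\eps$, one for each port $(a,\eps)$ of $H$ and port $(b,\eps)$ of $K$ with the same $\eps$. An element $x$ of this copy gives the edge $[x]=(a\eps,axb^{-1})$ of $\mathcal X$. All edges arise in this way. We have $[x]=[x']$ if and only if $x$ and $x'$ lie in the same copy and differ by an element of
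$$\Lambda=(a^{-1}Ha)_\eps+(b^{-1}Kb)_\eps.$$

Let $E_m$ be the equivalence relation on $\Omega$ given by
$$Haxb^{-1}K\wt N_m=Ha'x'b'^{-1}K\wt N_m.$$
Thus $E_\infty$ is the relation of lying in the same component of $\mathcal X$. Up to the sign of $x'$, the relation $E_m$ is the union of the sets $J_m(\mathbf C)$ over the bigons $\mathbf C=(a'^{-1}Ha,\ b^{-1}Kb')$.

Let $R_m\subset E_m$ be the corresponding union of the sets $J_m^{\rm loc}(\mathbf C)$. The two sides of a bigon coincide in $T_m$. Cutting along each of their edges leaves only local bigons, so $E_m=R_m^*$.

\begin{proposition}\label{bigon}
Let $\mathcal S$ be a union of components of $\mathcal X$. Suppose that the union of the sets $D(H,gKg^{-1})$, over the components $HgK$ in $\mathcal S$, is finite. Then there is a linear equivalence relation $E$ on $\Omega$ such that $\bigcap\ol{E_m}\subset\ol E$, and such that $x$ has the same class under $E$ and $E_\infty$ whenever $[x]$ lies in $\mathcal S$.
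\end{proposition}

\begin{proof}
It suffices to find a linear equivalence relation $E\supset E_\infty$ with the stated classes. Indeed, Lemma \ref{localgood} then gives $\bigcap\ol{R_m}=\ol{R_\infty}\subset\ol E$, and Lemma \ref{transitive} applies.

\medskip
\textbf{Step I. The vertices of $\mathcal X$.} Call a vertex $(v,g)$ a {\it leaf} if $S\cap gS'$ has at most one edge at $v$. The vertices fall into finitely many sets $\{(v,\gamma g_0):\gamma\in G_v\}$. Each is a copy of $A\backslash G_v/B$, where $A=H_v$ and $B=(g_0Kg_0^{-1})_v$. In each set we choose finitely many disjoint {\it blocks} that contain all its non-leaves.
\begin{enumerate}
\item[(a)] Suppose that $A$ or $B$ is a fiber group $\ker\phi$. Then $\phi$ identifies $A\backslash G_v/B$ with a quotient of $\Z$. We take it as one block.
\item[(b)] Suppose that $v$ is hyperbolic and $A,B$ are geometrically finite. By Lemma \ref{geometry} (3) there are finitely many non-leaves. We take each as a block.
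\item[(c)] Suppose that $v$ is Seifert. By Lemma \ref{geometry} (3), the non-leaves lie in finitely many sets $\{A\gamma f_v^jB:j\in\Z\}$. We take these as blocks. The coordinate $j$ identifies each of them with a quotient of $\Z$.
\end{enumerate}
The union $Y$ of the blocks is an abelian space, made of points and copies of $\Z$. We call the infinite blocks {\it lines}. If $(v,g)$ lies in a line, then $v$ is flat for $(H,gKg^{-1})$.

\medskip
\textbf{Step II. The edges of $\mathcal X$.} Fix a copy of $G_\eps$ in $\Omega$ and an endpoint $u$ of $\eps$. After a conjugation, the corresponding endpoint of $[x]$ is the double coset $AxB$, where $A=(a^{-1}Ha)_u$ and $B=(b^{-1}Kb)_u$.

By Lemma \ref{geometry} (4), the set of $x$ for which this endpoint lies in a given block is a finite union of cosets of a subgroup $\Lambda_u$. This subgroup is $G_\eps$ in case (a), $\Lambda$ in case (b), and $\Lambda+Z_u$ in case (c). On each coset the endpoint is an affine function of $x$. In particular, the incidence relation between $\Omega$ and $Y$ is linear.

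Let $u,u'$ be the two endpoints of $\eps$. The $x$ for which both ends of $[x]$ lie in $Y$ form finitely many cosets of $\Lambda_u\cap\Lambda_{u'}$, on which both endpoint maps are affine. Consider one such coset. If one of the endpoint maps has finite image, then the pairs of endpoints form a finite union of sets $\{y\}\times C$ with $C$ linear. We call these sets {\it stars}.

Otherwise both ends lie in lines, and so they are flat. Hence $\Lambda$ has rank at most $1$. If $\Lambda$ were trivial, then case (a) could not occur at either end, and we would have $\Lambda_u\cap\Lambda_{u'}=Z_u\cap Z_{u'}=1$. This is impossible, since the images are infinite. So the edges $[x]$ are flat.

Up to a sign and an additive constant, the coordinate of the endpoint at $u$ is $\chi_\eps(x)/\omega(u,\eps)$, and likewise at $u'$. So the coset defines an affine bijection from an arithmetic progression in one line to an arithmetic progression in another, with slope $\pm\omega(u,\eps)/\omega(u',\eps)$. We call these finitely many maps and their inverses {\it transitions}.

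\medskip
\textbf{Step III. Composites of transitions.} Let $Y_0$ be the part of the lines that lies in $\mathcal S$. A composite of transitions defined at a point of $Y_0$ follows a path in $\mathcal S$, and this path lifts to a flat path in some $S\cap gS'$. Its slope is the inverse of the dilation, multiplied by a sign and a ratio of two weights from a finite set. So these composites have finitely many slopes.

Choose $D\geq1$ such that, for each of these slopes $\lambda$, the number $\lambda D$ is a multiple of the common differences of the domains of all transitions. Let $y\in Y_0$. By induction on its length, a composite is defined either on all of $y+D\Z$ or nowhere on it. The images of the sets $y+D\Z$ under composites are progressions with finitely many common differences. So they form a finite family $\mathcal B$. On a member of $\mathcal B$, a transition is either nowhere defined or is a bijection onto a member of $\mathcal B$. The union $Y_1$ of this family contains $Y_0$ and is invariant under transitions.

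For $B\in\mathcal B$, the composites that map $B$ onto itself form a subgroup $W_B$ of the infinite dihedral group of isometries of $B$. The orbit relation of such a subgroup is linear. Whenever some composite maps $B$ onto $B'$, fix one and call it $\tau_{BB'}$. The equivalence relation generated by the transitions on $Y_1$ is the union of the sets
$$\{(y,\tau_{BB'}wy):y\in B,\ w\in W_B\},$$
so it is linear.

\medskip
\textbf{Step IV. The relation $E$.} The complement of $Y_1$ in the lines is a finite union of progressions. Extend the relation of Step III to $Y$ by making this complement one class, and each remaining point a class of its own. Then impose the stars, one at a time. A star merges the classes that meet a linear set, and their union is a linear set. So we arrive at a linear equivalence relation $\approx$ on $Y$.

The interior vertices of a geodesic in $S\cap gS'$ are not leaves. Hence two points of $Y$ in the same component of $\mathcal X$ are joined by a path with all vertices in $Y$, and they are $\approx$-equivalent. The relation $\approx$ is generated by adjacency and by the collapse of the complement of $Y_1$ in the lines. This complement misses $\mathcal S$. So the class of a point of $Y\cap\mathcal S$ is the intersection of $Y$ with its component.

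Declare $(x,x')\in E$ if $[x]=[x']$, or if $[x]$ and $[x']$ have endpoints in $Y$ that are $\approx$-equivalent. This is a linear equivalence relation. An edge with no endpoint in $Y$ is an entire component of $\mathcal X$. So $E$ contains $E_\infty$ and has the required classes.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{lemma}\label{allgood}
If the pairs $(H_i,H_j)$, $i\neq j$, are uniformly aspiral, then the sequence $J_m(\mathbf C)$ is good for every polygon $\mathbf C$.
\end{lemma}

\begin{proof}
We use induction on the number $k$ of sides. For $k=2$, apply Proposition \ref{bigon} with $\mathcal S=\mathcal X$, so that $E=E_\infty$. Let $k\geq3$, and take a solution at some level $m\leq\infty$. We claim that one of the following holds in $T_m$.
\begin{enumerate}
\item[(i)] Two nonadjacent sides share an edge.
\item[(ii)] There are edges $\eta_1,\dots,\eta_k$ with a common vertex such that $\eta_j$ lies on sides $j$ and $j+1$.
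\end{enumerate}
Let $v$ be the median of $q_1,q_2,q_3$. For $k=3$, take all $\eta_j=v$ if $v$ is a midpoint, and otherwise take the first edge on $[v,q_j]$.

Let $k\geq4$ and suppose that (i) fails. A midpoint $\eta$ on the polygon lies on at least two sides. So it lies on exactly two, say sides $j$ and $j+1$. The other sides lie in one component of $T_m\setminus\{\eta\}$. This component contains all corners except $q_j$, so it contains $v$. It follows that $v$ is a vertex. It also follows that the first edge on $[v,q_l]$ lies on sides $l$ and $l+1$, for every $l$. This proves the claim.

In case (i), cut along the common edge to get two polygons with fewer sides. In case (ii), factor each $c_j$ at both $\eta_{j-1}$ and $\eta_j$ as in (\ref{cut}), and cut off all the corners. This gives $k$ bigons and a local solution for a $k$-gon.

There are finitely many ways to choose the sides and the ports in these cuts. Each choice defines a subset of $J_m(\mathbf C)$, by a formula that does not depend on $m$. Namely, we take the product of the solution sets of the new polygons, impose the linear equations that match the new variables, and project. By induction and Lemma \ref{localgood}, each choice gives a good sequence. Their union is $J_m(\mathbf C)$.
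\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $n=1$ follows from (1) with $H_2=1$, so let $n\geq2$. In (1) we take $n=2$. Let $g$ lie in the closure of $H_1\cdots H_n$, and fix $\eps\in\mathcal E$. Choose the cores $S_i$ to contain $\eps$, $g\eps$ and $g^{-1}\eps$, and choose the $N_m$ as in Section \ref{polygons}. The sets $H_1\cdots H_n\wt N_m$ are separable, so they all contain $g$.

For (1), choose $x,x'\in\Omega$ with $[x]=(\eps,1)$ and $[x']=(g\eps,g)$. Then $(x,x')\in E_m$ for all $m<\infty$. Apply Proposition \ref{bigon} to the component $\mathcal S$ containing $[x]$. We get $(x,x')\in\ol E\cap(\Omega\times\Omega)=E$. Hence $(x,x')\in E_\infty$, which means that $g\in H_1H_2$.

For (2), note that any $c\in G$ with $c\eps\in S_i$ lies in $H_iaG_\eps$ for a port $(a,\eps)$. So each of $H_1,\dots,H_{n-1},H_ng^{-1}$ has the form $z(a^{-1}H_ib)z'$, with ports $(a,\eps),(b,\eps)$ and $z,z'\in G_\eps$. Hence there are a polygon $\mathbf C$ and a point $x$ such that, for all $m\leq\infty$,
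$$g\in H_1\cdots H_n\wt N_m\iff x\in J_m(\mathbf C).$$
By Lemma \ref{allgood}, $x$ lies in the closure of the linear set $J_\infty(\mathbf C)$. So $x\in J_\infty(\mathbf C)$, and $g\in H_1\cdots H_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{auto}]
The $H_i$ are aspiral by Theorem \ref{sun}. Conditions (1) and (2) of the corollary pass to finite covers and to conjugates. So all pairs are uniformly aspiral by Proposition \ref{criteria} (2), and Theorem \ref{main} (2) applies.
\end{proof}

\section{Nonseparable double cosets}\label{machines}

In this section we prove Theorem \ref{negative}. We may pass to a finite cover and assume that $M$ is standard. By Theorem \ref{sun}, $T$ has an edge $e_0$ whose endpoints $v,w$ are both toral. We will construct $H$ and $K$ so that part of the graph $\mathcal X$ is the configuration graph of a counter machine. To keep $H$ and $K$ aspiral, we let them take turns in carrying the counter.

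\subsection{Varying the fibrations}

A {\it fibered class} on a subgroup of a vertex group is a nonzero homomorphism to $\Q$ with finitely generated kernel. The perturbation of fibered classes in the next proof is modeled on \cite{Sun2}.

\begin{lemma}\label{blocks}
There exist finitely generated subgroups $A\leq G_v$ and $B\leq G_w$, a finite index subgroup $P\leq G_{e_0}$, elements $a_1,a_2,a_3\in G_v$ and $b_1,b_2,b_3\in G_w$, a surjection $\chi:P\to\Z$ and an integer $n_0\geq1$ with the following properties. For a class $\phi$ on $A$, we write $\phi|_i$ for the map $x\mapsto\phi(a_ixa_i^{-1})$ on $P$, and similarly for $B$.
\begin{enumerate}
\item The edges $a_ie_0$ lie in distinct $A$-orbits, and their stabilizers in $A$ are the groups $a_iPa_i^{-1}$. The same holds for $B$ and the $b_i$.
\item Each of $A$ and $B$ has a fibered class $\phi$ with $\phi|_1=\phi|_2=\phi|_3=\chi$.
\item For each $n\geq n_0$ there are fibered classes $\phi$ on $A$ and $\phi'$ on $B$ with
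$$\phi|_1=(n+1)\chi,\qquad\phi|_2=\phi'|_1,\qquad\phi'|_2=n\chi,$$
such that the image of $\phi|_2$ contains $n(n+1)$.
\end{enumerate}
In (2) and (3), a class on a subgroup of a Seifert vertex group is nonzero on the powers of the fiber lying in that subgroup.
\end{lemma}

\begin{proof}
Suppose first that $v$ and $w$ are both Seifert. Choose the $a_i$ and $b_i$ so that the edges $a_ie_0$ are distinct, and so are the $b_ie_0$. Let $f=f_v^q$ and $f'=f_w^q$ with $q$ sufficiently divisible. By Lemma \ref{combination}, the groups
$$A=\langle f,\ a_if'a_i^{-1}\ (i=1,2,3)\rangle,\qquad B=\langle f',\ b_ifb_i^{-1}\ (i=1,2,3)\rangle$$
are copies of $\Z\times F_3$ satisfying (1), with $P=\langle f,f'\rangle$. A class on $\Z\times F_3$ is fibered if it is nonzero on the center.

Put $\chi(f)=\chi(f')=1$. For (2), send all generators to $1$. For (3), let $\phi$ send $a_2f'a_2^{-1}$ to $n$ and the other generators to $n+1$. Let $\phi'$ send $b_1fb_1^{-1}$ to $n+1$ and the other generators to $n$.

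Now suppose that $v$ is hyperbolic. The group $G_v*_{G_{e_0}}G_w$ is the fundamental group of a mixed $3$-manifold, which virtually fibers \cite{PW2}. A fibration restricts to fibrations of the pieces \cite[Theorem 4.2]{EN}. So there are finite index subgroups $A_0\leq G_v$ and $B_0\leq G_w$ with fibered classes $\phi_0$ and $\phi_0'$, which agree and are nonzero on a finite index subgroup of $G_{e_0}$. Choose $a_i\in A_0$ and $b_i\in B_0$, with $a_1=1$, so that the $a_ie_0$ are distinct and so are the $b_ie_0$.

By Lemma \ref{combination}, there is a finite index subgroup $P'\leq A_0\cap G_{e_0}$ such that $P'$ and $a_2P'a_2^{-1}$ generate their free product. This subgroup contains $\Z^2$, so it is geometrically finite. Geometrically finite subgroups of $G_v$ are virtual retracts (\cite{Wise} and \cite[Theorem 1.3]{CDW}). Hence some finite index subgroup $A_1\leq G_v$ carries a class $\psi$ that equals $\phi_0$ on $P'$ and vanishes on $a_2P'a_2^{-1}$.

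Take a finite index subgroup $N\lhd G$, and put $A=N_v$, $B=N_w$ and $P=N_{e_0}$. For $N$ small enough we have $A\leq A_0\cap A_1$, $B\leq B_0$ and $P\leq P'$. Moreover (1) holds, because $G_{e_0}$ is separable.

Rescale the three classes by a common factor so that $\chi=\phi_0|_P$ maps onto $\Z$. Then $\phi_0$ and $\phi_0'$ give (2). Being fibered is an open condition \cite{Thu}, so $\phi=n\phi_0+\psi$ is fibered for large $n$. Together with $\phi'=n\phi_0'$ it gives (3).
\end{proof}

\subsection{The machine}

Fix disjoint recursively enumerable sets $I_0,I_1\subset\mathbb N$ such that no recursive set contains $I_0$ and misses $I_1$. There is a deterministic counter machine with initial state $\sigma_{\rm in}$ and halting states $\sigma_0,\sigma_1$ which, on input $j$, halts in $\sigma_i$ if and only if $j\in I_i$ \cite{Mins}. We may assume that its state diagram is connected.

Assign distinct primes to the counters, using $2$ for the input counter, and let $\ell$ be one more prime. We encode the contents of the counters by the exponents of an integer, and let the exponent of $\ell$ count the steps. An instruction that increments the counter with prime $p$ becomes a rule
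$$(\sigma,z)\to(\sigma',\ell pz).$$
An instruction that tests and decrements it becomes the rules
$$(\sigma,pz)\to(\sigma',\ell z),\qquad(\sigma,pz+r)\to(\sigma'',\ell pz+\ell r)\quad(0<r<p).$$
We add the rule $(\sigma_1,z)\to(\sigma_1,z+1)$. In all rules $z$ ranges over $\Z$.

The rules define a graph $\mathcal G$ on the set of pairs (state, integer). Each vertex has at most one outgoing edge, so two vertices lie in the same component if and only if their forward orbits meet. Put $\kappa_j=(\sigma_{\rm in},2^j)$. Then the following hold.
\begin{enumerate}
\item[(M1)] $\kappa_j$ lies in the component of $(\sigma_1,0)$ if and only if $j\in I_1$.
\item[(M2)] If $j\in I_0$, then the component of $\kappa_j$ is a finite tree.
\end{enumerate}
For (M2), the component consists of the iterated predecessors of a halting vertex. Each vertex has finitely many predecessors, and each backward step lowers the exponent of $\ell$ in a nonzero integer.

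\subsection{Proof of Theorem \ref{negative}}

\textbf{Step I. A graph of groups.} Let $\Theta$ be a finite connected bipartite graph. Give its vertices the groups $A$ and $B$ according to the bipartition. Give each edge the group $P$, and attach the edges at a vertex by distinct ones of the three embeddings in Lemma \ref{blocks}. By Lemma \ref{blocks} (1), this graph of groups immerses in that of $M$. So its fundamental group $L$ is a subgroup of $G$, and its tree is a subtree of $T$.

We give each vertex $u$ a fibered class $\phi_u$ on $L_u$, in such a way that the two classes at the ends of an edge $e$ have the same kernel $P_e\cong\Z$ on $L_e$. We give each half-edge a {\it shift} $r(u,e)\in\phi_u(L_u)$. These data define a graph $\mathcal Y$. Its vertices are the pairs $(u,y)$ with $y\in\phi_u(L_u)$. For each edge $e=[u,u']$ and each $x\in L_e/P_e$, it has an edge joining
$$(u,\ \phi_u(x)+r(u,e))\quad\text{to}\quad(u',\ \phi_{u'}(x)+r(u',e)).$$
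The projection $\mathcal Y\to\Theta$ is locally injective. When $P_e=\ker\chi$, we call $\chi(x)$ the {\it value} of this edge.

We use three kinds of parts. A {\it plain} vertex has the class of Lemma \ref{blocks} (2) and no shifts, and it joins edges of equal value. The same vertex, with valence two and one integer shift, adds a constant to the value. Finally, two adjacent vertices of valence two, with the classes of Lemma \ref{blocks} (3), join outer edges of values $y$ and $y'$ exactly when $(n+1)y=ny'$. That is, they realize the relation $nz\leftrightarrow(n+1)z$, $z\in\Z$. Plain vertices can be inserted anywhere between parts to keep the graph bipartite.

For integers $1\leq a<b$, a chain of parts of the third kind with $n=n_0a,\dots,n_0b-1$ realizes exactly the relation $n_0az\leftrightarrow n_0bz$. For $a>b$ we use such a chain in reverse. Every rule has the form $(\sigma,az+r)\to(\sigma',bz+r')$, with $a\neq b$ or $a=b=1$. So a chain and two shifts give a path that, on values in $n_0\Z$, realizes the relation $n_0(az+r)\leftrightarrow n_0(bz+r')$.

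Now take a finite tree of plain vertices for each state, and join these trees by one such path for each rule. On each path also insert two disjoint segments, each consisting of two adjacent plain vertices. Call one an {\it $H$-gap} and the other a {\it $K$-gap}. This defines $\Theta$.

Let $u_0$ be a vertex in the tree of $\sigma_{\rm in}$. The component of $(u_0,n_02^j)$ in $\mathcal Y$ is obtained from the component of $\kappa_j$ in $\mathcal G$ by replacing vertices with finite trees and edges with paths, and attaching finite dead ends. The value $n_0x$ represents the integer $x$.

\medskip
\textbf{Step II. The subgroups.} Put $H_u=\ker\phi_u$ and $H_e=P_e$, except in the $H$-gaps. If $e=[u,u']$ is the edge of an $H$-gap, and $e_-,e_+$ are the other edges at $u,u'$, put
$$H_u=P_{e_-},\qquad H_e=1,\qquad H_{u'}=P_{e_+}.$$
Since $P_{e_\pm}$ contains no nontrivial power of a Seifert fiber, $H_u\cap L_e=H_{u'}\cap L_e=1$. So these groups form a graph of groups over $\Theta$ that immerses in that of $L$. Let $H\leq L$ be its fundamental group, based at $u_0$.

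Define $K$ in the same way from the $K$-gaps, with one change. Choose $t_{u,e}\in L_u$ with $\phi_u(t_{u,e})=r(u,e)$, taking $t_{u,e}=1$ when there is no shift. Then map the edge $e=[u,u']$ to the path $t_{u,e}^{-1}\,e\,t_{u',e}$. This is again an immersion, since $\ker\phi_u$ is normal in $L_u$.

Both groups are finitely generated, and they have cores $S,S'$ with $H\backslash S=K\backslash S'=\Theta$. Every cycle of $\Theta$ passes through an $H$-gap, where the edge group of $H$ is trivial. So the flat edges of $(H,1)$ project to a forest in $H\backslash T$, and $H$ is aspiral by Lemma \ref{comparison}. The same holds for $K$. Hence $H$ and $K$ are separable.

At each vertex, $H_u$ and $K_u$ lie in $\ker\phi_u$ and one of them equals it. So $\phi_u$ identifies $H_u\backslash L_u/K_u$ with $\phi_u(L_u)$. Likewise $H_e+K_e=P_e$ at each edge. The edge given by $x\in L_e$ ends at the double coset $H_uxt_{u,e}K_u$. Therefore the cells $(o,g)$ of $\mathcal X$ with $g\in L$ form a copy of $\mathcal Y$.

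\medskip
\textbf{Step III.} Choose $t\in L_{u_0}$ with $\phi_{u_0}(t)=1$, and put $g_j=t^{n_02^j}$. The component of $(u_0,n_02^j)$ corresponds to the double coset $Hg_jK$. Fix $j_*\in I_1$, and put $g_*=g_{j_*}$.

By (M1), $g_j\in Hg_*K$ if and only if $j\in I_1$. So membership in $Hg_*K$ is undecidable. In particular $Hg_jK$ is not separable for $j\in I_1$.

For $j\in I_0$, the graph $(H\cap g_jKg_j^{-1})\backslash(S\cap g_jS')$ is a finite tree by (M2). So $(H,g_jKg_j^{-1})$ is aspiral by Proposition \ref{criteria} (1), and $Hg_jK$ is separable by Theorem \ref{main} (1).

Thus the set of $j$ for which $Hg_jK$ is separable contains $I_0$ and misses $I_1$, so it is not recursive. The subgroups $H$ and $g_*Kg_*^{-1}$ satisfy both parts of Theorem \ref{negative}. \qed

\section{Product separability of $3$-manifold groups}\label{all}

One geometric case is not covered by Theorem \ref{known}.

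\begin{lemma}\label{sol}
The fundamental group of a closed Sol manifold is not product separable.
\end{lemma}

\begin{proof}
The group contains a subgroup $\Z^2\rtimes\langle t\rangle$, where $t$ acts by a matrix $\Psi\in\mathrm{SL}_2(\Z)$ of trace $\tau\geq3$, and $\Z^2$ has a basis of the form $a,\Psi a$. It suffices to treat this subgroup. We have $\Psi^na=u_n\Psi a-u_{n-1}a$, where $u_0=0$, $u_1=1$ and $u_{n+1}=\tau u_n-u_{n-1}$.

For a prime $p$, let $z_p$ be the length of the orbit of $a$ in the projective line over $\mathbb F_p$. Then $2\leq z_p\leq p+1$, and $p\mid u_n$ if and only if $z_p\mid n$. In particular $u_5$ is odd, and $u_5>1$. Let $N>u_5+1$ be a power of $2$, and let $ru_5\equiv1\pmod N$. Then $r\not\equiv\pm1\pmod N$. Put
$$X=\langle a\rangle\,\langle t\rangle\,a^r\langle a^N\rangle\,\langle t\rangle.$$
Then $X\cap\Z^2=\{ia+k\Psi^na:i,n\in\Z,\ k\equiv r\bmod N\}$. The equation $ku_n=1$ forces $k=\pm1$, so $\Psi a\notin X$.

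Let $m$ be a multiple of $N$. The order $\pi$ of $\Psi$ modulo $N$ has no prime factors other than $2$ and $3$. So there is $n\equiv5\pmod\pi$ that is coprime to $(m+1)!$. Then $u_n$ is coprime to $m$, and $u_n\equiv u_5\pmod N$. An inverse $k$ of $u_n$ modulo $m$ satisfies $k\equiv r\pmod N$. Hence $\Psi a\in(X\cap\Z^2)+m\Z^2$ for every such $m$, and $\Psi a$ lies in the closure of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allmanifold}]
The group $\pi_1(M)$ is the free product of a free group and the groups of the irreducible, $\partial$-irreducible pieces $M_i$ of the sphere-disc decomposition.

Suppose that $\pi_1(M)$ is LERF, so that each $\pi_1(M_i)$ is LERF. If $M_i$ is admissible, apply Theorem \ref{sun} to a standard cover: it has no two adjacent toral pieces. Flat vertices are toral, so no pair of subgroups has a flat edge. Hence $\pi_1(M_i)$ is product separable by Theorem \ref{main} (2).

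If $M_i$ is not admissible, then it is hyperbolic, Seifert or Sol. By Theorem \ref{known} and Lemma \ref{sol}, its group is double coset separable, and it is product separable exactly when $M_i$ is not a closed Nil or Sol manifold. Theorem \ref{known} (2) now shows that (1) implies (2). It also gives the last statement of the theorem.

Clearly (2) implies (3), and (3) implies (4). Finally, suppose that $\pi_1(M)$ is not LERF. Then some $\pi_1(M_i)$ is not LERF \cite[Lemma 2.3]{Sun}, and this $M_i$ is admissible. Take $H,K<\pi_1(M_i)$ as in Theorem \ref{negative}. They are separable in $\pi_1(M)$, since $\pi_1(M_i)$ is a retract of this residually finite group. Membership in $HK$ is undecidable, so (4) fails.
\end{proof}

By the compact core theorem and passage to the orientable double cover, conditions (1)--(4) of Theorem \ref{allmanifold} are equivalent for every finitely generated $3$-manifold group.

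\end{document}
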